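\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{>0}}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dhi}{\chi_\Sigma}
\newcommand{\tr}{^{\mathsf{T}}}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{The series Euler characteristic of a category\\
without M\"obius inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Berger and Leinster proved that the series Euler characteristic of a finite
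category equals its Euler characteristic if a skeleton has M\"obius inversion.
We extend their theorem to singular matrices, replacing invertibility by a
sign condition on principal minors.  We determine exactly when the two
invariants agree on almost all of an equivalence class of finite categories
and, in the nondegenerate case, when they agree on all of it.  Without
nondegeneracy, deciding the last question is equivalent to Hilbert's tenth
problem over the rationals.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When does the divergent series of a finite category have the right sum?

The series in question is $\sum (-1)^k c_k$, where $c_k$ counts the
nondegenerate $k$-simplices of the nerve.  Berger and Leinster~\cite{BL}
showed that $\sum c_k t^k$ is a rational function, and called its value at
$-1$ the series Euler characteristic, $\dhi$.  Their main theorem says that
$\dhi$ equals the Euler characteristic $\chi$ of~\cite{ECC} if the matrix
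counting the arrows of a skeleton is invertible.  They also gave examples in
which a singular matrix produces the wrong sum, or no sum at all.

One of those examples repays a second look.  It is a category with matrix
\begin{equation}        \label{eq:motivating}
\begin{pmatrix} 2&2&2\\ 2&2&2\\ 2&8&5 \end{pmatrix},
\end{equation}
for which $\chi = 1/2$ and $\dhi = 1/3$.  Replace its three objects by $q_1$,
$q_2$ and $q_3$ isomorphic copies.  This does not change $\chi$, while $\dhi$
becomes the value at $u = 0$ of
\[
\frac{3q_3(q_1 - q_2) - (q_1 + q_2 + q_3)u}
     {6q_3(q_1 - q_2) - (2q_1 + 2q_2 + 5q_3)u + u^2}.
\]
That value is $1/2$ unless $q_1 = q_2$.  So the disagreement is confined to a
thin part of the equivalence class.  Its cause is a cancellation between two
principal minors of~\eqref{eq:motivating}, namely $6$ and $-6$.

Our aim is to find out how far this explanation goes.  We attach to each
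finite category a family of full subcategories, its `cores', which control the
series of all the categories equivalent to it~(\S\ref{sec:cores}).  From this
we obtain the following extension of the Berger--Leinster theorem
(Theorem~\ref{thm:main}).  \emph{Suppose that a finite category has Euler
characteristic, that its matrix has rank $r$, and that the principal
$r \times r$ minors are not all zero.  Then $\dhi = \chi$ on almost all of its
equivalence class.  If no two of these minors have opposite signs, then
$\dhi = \chi$ on the whole class.}  For nondegenerate categories the sign
condition is also necessary.  Behind this is a criterion that assumes nothing
about rank (Theorem~\ref{thm:cores}).  It says exactly when $\dhi$ takes a
given value on almost all of an equivalence class and, in the nondegenerate
case, when it does so on all of it.

One would like an exact criterion for agreement on the whole class in the
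degenerate case too.  The obstacle is arithmetic~(\S\ref{sec:negative}).  The
set of multiplicities $q$ at which agreement fails can be made to project onto
the set of positive integer zeros of any homogeneous integer polynomial, even
when the category has an initial and a terminal object and its matrix has
corank one.  It follows that deciding agreement on an equivalence class is
equivalent to deciding whether a polynomial has a rational zero.  The latter
problem has recently been announced to be undecidable~\cite{OAI}; none of our
proofs depends on that announcement.

\subsubsection*{Background: the two Euler characteristics}

We write $s(M)$ for the sum of the entries of a matrix $M$, $\one$ for a
column of $1$s, and $J$ for a matrix of $1$s of whatever shape is needed.

A finite category $\cat{A}$ has a matrix $Z = Z_\cat{A}$, with $Z_{ij}$ the
number of arrows from $i$ to $j$.  The \demph{rank} of $\cat{A}$ is the rank
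of $Z$.  A \demph{weighting} is a rational column vector $w$ with $Zw = \one$,
and a \demph{coweighting} is a rational row vector $v$ with $vZ = \one\tr$.
If both exist then $\cat{A}$ \demph{has Euler characteristic}, and
$\chi(\cat{A}) = vZw = s(v) = s(w)$.  The existence and value of $\chi$ are
invariant under equivalence~\cite{ECC}.  One says that $\cat{A}$ has
\demph{M\"obius inversion} if $Z$ is invertible, and then
$\chi(\cat{A}) = s(Z^{-1})$.

Put $g_\cat{A}(u) = s((Z - uI)^{-1}) \in \Q(u)$.  By~\cite[\S2]{BL}, we have
$\sum c_k t^k = (1 - u) g_\cat{A}(u)$ with $u = 1 + 1/t$.  The \demph{series
Euler characteristic} is therefore $\dhi(\cat{A}) = g_\cat{A}(0)$.  When
$g_\cat{A}$ has a pole at $0$, the category has no series Euler characteristic
and we write $\dhi(\cat{A}) = \infty$.

\subsubsection*{Related work}

The theorem being extended is Theorem~3.2 of~\cite{BL}.  Bahran~\cite{Bah}
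gave a simpler proof under the same hypothesis, and Noguchi~\cite{Nog} related
$\dhi$ to the zeta function of a category.  I have found no earlier statement
of the theorem under a weaker hypothesis.

Singular matrices are treated in another way by Akkaya and
\"Unl\"u~\cite{AU} and by Chen and Vigneaux~\cite{CV}, who express $\chi$
through the Moore--Penrose inverse.  For symmetric matrices, Saigo~\cite{Sai}
examines how that expression responds to the duplication of points.
Yoshinaga~\cite{Yos}, with metric spaces in view, studies limits of
$s(M^{-1})$ as $M$ approaches a singular matrix through a set of density one.
Our `almost all' statements are similar in spirit, but only diagonal
perturbations are available to us.

The representation of polynomials by sums over walks, used
in~\S\ref{sec:negative}, is familiar from the work of Valiant~\cite{Val}.
Reductions of Diophantine problems to questions about ranks of matrices appear
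in~\cite{BFS}.

\section{The series of an equivalence class}
\label{sec:cores}

Here we compute $g_\cat{B}$ simultaneously for all $\cat{B}$ equivalent to a
given category, and introduce cores.

Let $\cat{A}$ be a skeletal finite category with objects $1, \ldots, n$.  For
$q \in \Zp^n$, let $\cat{A}_q$ be the equivalent category having $q_i$ copies
of the object $i$.  Every finite category equivalent to $\cat{A}$ is
isomorphic to some $\cat{A}_q$.  A property holds for \demph{almost all} $q$,
or on almost all of the equivalence class, if the proportion of
$q \in \{1, \ldots, N\}^n$ satisfying it tends to $1$ as $N \to \infty$.  For
instance, a nonzero polynomial is nonzero at almost all $q$.

Let $E$ be the $0$--$1$ matrix recording which object of $\cat{A}_q$ is a copy
of which object of $\cat{A}$.  Then $Z_{\cat{A}_q} = E Z_\cat{A} E\tr$.  The
columns of $E$ are independent, so equivalent categories have the same rank.

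For any rational $n \times n$ matrix $Z$ and any $q \in \Zp^n$, put
$Y = \diag(1/q_1, \ldots, 1/q_n)$ and
\[
D_Z(u) = \det(Z - uY),
\qquad
g_Z(u) = s\bigl((Z - uY)^{-1}\bigr).
\]
The dependence on $q$ is left implicit.  The polynomial $D_Z$ has degree $n$,
so $g_Z$ is well defined in $\Q(u)$.  If $n \geq 1$ then $g_Z \neq 0$, since
$u g_Z(u) \to -\sum q_i$ as $u \to \infty$.

Given $C \subseteq \{1, \ldots, n\}$, let $Z_C$ be the principal submatrix on
$C$, and put
\[
d(C) = \det Z_C,
\qquad
e(C) = s(\adj Z_C),
\qquad
q^C = \prod_{i \in C} q_i,
\]
with $d(\emptyset) = 1$ and $e(\emptyset) = 0$.  We will often use the
standard identity
\begin{equation}        \label{eq:rank-one}
\det(M + \kappa J) = \det M + \kappa\, s(\adj M).
\end{equation}
The next result is Proposition~2.5 of~\cite{BL} with the multiplicities made
explicit.

\begin{propn}   \label{propn:formula}
Let $Z = Z_\cat{A}$.  Then
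\[
g_{\cat{A}_q}(u) = g_Z(u)
= \frac{\sum_C e(C)\, q^C (-u)^{-|C|}}{\sum_C d(C)\, q^C (-u)^{-|C|}}.
\]
\end{propn}

\begin{proof}
Since $E\tr E = Y^{-1}$, we have $(EZE\tr - uI)EY = E(Z - uY)$, and so
$(EZE\tr - uI)^{-1}E = EY(Z - uY)^{-1}$.  Multiplying by $\one\tr$ on the left
and $\one$ on the right gives the first equality, because $E\one = \one$ and
$\one\tr EY = \one\tr$.  For the second, expand in principal minors:
\[
\det(Z + \kappa J - uY)
= \sum_C \bigl(d(C) + \kappa e(C)\bigr) \prod_{i \notin C} (-u/q_i).
\]
By~\eqref{eq:rank-one}, $g_Z$ is the coefficient of $\kappa^1$ divided by the
coefficient of $\kappa^0$.
\end{proof}

Only the largest sets contributing to this formula are visible, in general, at
$u = 0$.

\begin{defn}
A \demph{core} of $\cat{A}$ is a set $C$ of objects, of the greatest possible
cardinality, such that $(d(C), e(C)) \neq (0, 0)$.  Its \demph{determinant} is
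$d(C)$ and its \demph{value} is $e(C)/d(C) \in \Q \cup \{\infty\}$.
\end{defn}

We identify a core with the full subcategory on its objects.  A core has
finite value just when it has M\"obius inversion, and the value is then its
Euler characteristic.  If $\cat{A}$ has M\"obius inversion then its only core
is $\cat{A}$ itself.

For a fixed $c \in \Q$, define homogeneous polynomials
\[
\Delta_k(q) = \sum_{|C| = k} d(C)\, q^C,
\qquad
\Phi_k(q) = \sum_{|C| = k} \bigl(e(C) - c\, d(C)\bigr) q^C.
\]
If the cores have $p$ objects then Proposition~\ref{propn:formula} becomes
\begin{equation}        \label{eq:expansion}
g_{\cat{A}_q}(u) - c
=
\frac{\Phi_p(q) - u\Phi_{p-1}(q) + \cdots + (-u)^p \Phi_0(q)}
     {\Delta_p(q) - u\Delta_{p-1}(q) + \cdots + (-u)^p \Delta_0(q)}.
\end{equation}
The following lemma will give us access to $\Phi_{p-1}$.

\begin{lemma}   \label{lemma:deletion}
Suppose that $Z_C$ is invertible, with weighting $w$ and coweighting $v$, and
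let $c = e(C)/d(C)$.  Then for each $i \in C$,
\[
e(C \setminus i) - c\, d(C \setminus i) = -d(C)\, v_i w_i.
\]
\end{lemma}

\begin{proof}
Let $M(x)$ be $Z_C$ with $x$ added to its $(i, i)$-entry.  Then
$\det(M(x) + \kappa J) = \det(Z_C + \kappa J) +
x\det(Z_{C \setminus i} + \kappa J)$, so by~\eqref{eq:rank-one},
\[
s(M(x)^{-1}) =
\frac{e(C) + x\, e(C \setminus i)}{d(C) + x\, d(C \setminus i)}.
\]
At $x = 0$ the left-hand side has derivative $-v_i w_i$, and the right-hand
side has derivative $(e(C \setminus i) - c\, d(C \setminus i))/d(C)$.
\end{proof}

Finally, we record two rules for building examples.  The symmetric case of the
second is known from the theory of magnitude~\cite{MMS,Sai}.  When a matrix is
divided into blocks, $q$ is divided accordingly.

\begin{lemma}   \label{lemma:gluing}
Let $Z_1$ and $Z_2$ be nonempty square rational matrices, let
$g_i = g_{Z_i}$, and let $a, b, \kappa, \lambda \in \Q$ with $\lambda \neq 0$.
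\begin{enumerate}
\item[(a)] If $Z = \lambda Z_1 + \kappa J$ then
$1/g_Z(u) = \kappa + \lambda/g_1(u/\lambda)$.
\item[(b)] If $Z = \begin{pmatrix} Z_1 & aJ \\ bJ & Z_2 \end{pmatrix}$ then
\[
D_Z = D_{Z_1} D_{Z_2} (1 - ab\, g_1 g_2),
\qquad
g_Z = \frac{g_1 + g_2 - (a + b) g_1 g_2}{1 - ab\, g_1 g_2}.
\]
In particular, $1 - g_Z = (1 - g_1)(1 - g_2)$ when $(a, b) = (1, 0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $g_{\lambda Z_1}(u) = g_1(u/\lambda)/\lambda$.
By~\eqref{eq:rank-one}, adding $\kappa J$ to a matrix $M$ leaves $s(\adj M)$
unchanged and adds $\kappa$ to $\det M / s(\adj M)$.  This proves~(a).

In~(b), the Schur complement of the first block of $Z - uY$ is the second
block minus $ab\, g_1 J$, so the formula for $D_Z$ follows
from~\eqref{eq:rank-one}.  Let $\sigma_1$ and $\sigma_2$ be the sums of the
two blocks of $(Z - uY)^{-1}\one$.  Then $\sigma_1 = g_1(1 - a\sigma_2)$ and
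$\sigma_2 = g_2(1 - b\sigma_1)$.  Solving for $g_Z = \sigma_1 + \sigma_2$
gives the result.
\end{proof}

\section{Positive results}
\label{sec:positive}

We first ask when $\dhi$ is constant on an equivalence class, and then
identify the constant with $\chi$.  The next definition is needed only for the
converse statements.

\begin{defn}
A finite category is \demph{nondegenerate} if its skeleton has a core $C$ with
M\"obius inversion such that each object of $C$ either has nonzero weight and
nonzero coweight in $C$, or belongs to every core.
\end{defn}

It is enough, for example, that $Z_C^{-1}$ has no zero row-sum or column-sum
for a single core $C$.

Call a polynomial \demph{multi-affine} if it has degree at most $1$ in each
variable.

\begin{lemma}   \label{lemma:zero}
Let $\pi, \phi \in \Q[q_1, \ldots, q_n]$ be multi-affine.  Suppose that $\pi$
is irreducible, has coefficients of both signs, and does not divide $\phi$.
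Then $\pi(q) = 0 \neq \phi(q)$ for some $q$ with positive rational
coordinates.
\end{lemma}

\begin{proof}
If we set $q_i = N$ for $i \in C$ and $q_i = 1/N$ otherwise, then $q^C$
dominates every other squarefree monomial as $N \to \infty$.  So there are
positive real points $x, x'$ with $\pi(x) > 0 > \pi(x')$.  Perturbing them, we
may assume that $\pi$ is nonzero at each of the points
$(x'_1, \ldots, x'_i, x_{i+1}, \ldots, x_n)$, $0 \leq i \leq n$.  Then $\pi$
changes sign between two of these points that differ in only one coordinate,
say the $i$th.

Write $\pi = \alpha + \beta q_i$ and $\phi = \alpha' + \beta' q_i$, with
$\alpha, \beta, \alpha', \beta'$ free of $q_i$.  The sign change shows that
$\alpha\beta < 0$ on a nonempty open set $U$ of positive values of the other
variables.  The polynomial $\beta\phi - \beta'\pi = \beta\alpha' -
\beta'\alpha$ is nonzero, since the prime $\pi$ divides neither $\beta$ nor
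$\phi$.  Choose a rational point of $U$ at which it does not vanish, and put
$q_i = -\alpha/\beta$.
\end{proof}

\begin{thm}     \label{thm:cores}
Let $\cat{A}$ be a skeletal finite category whose cores have $p$ objects, and
let $c \in \Q$.
\begin{enumerate}
\item[(a)] If every core has value $c$, then $\dhi(\cat{A}_q) = c$ whenever
$\Delta_p(q) \neq 0$, and this holds for almost all $q$.  Otherwise,
$\dhi(\cat{A}_q) \neq c$ for almost all $q$.
\item[(b)] If every core has value $c$ and the determinants of the cores all
have the same sign, then $\dhi(\cat{A}_q) = c$ for all $q$.
\item[(c)] If $\cat{A}$ is nondegenerate then the converse of~(b) holds.
\end{enumerate}
\end{thm}

\begin{proof}
Every core has value $c$ if and only if $\Phi_p$ is the zero polynomial, and
in that case all cores have nonzero determinant.  By~\eqref{eq:expansion}, we
have $\dhi(\cat{A}_q) = c$ if $\Phi_p(q) = 0 \neq \Delta_p(q)$, and
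$\dhi(\cat{A}_q) \neq c$ if $\Phi_p(q) \neq 0$.  This proves~(a).  Under the
hypotheses of~(b), $\Delta_p$ has no positive zero, so (b) follows.

For~(c), suppose that $\dhi(\cat{A}_q) = c$ for all $q$.  By~(a), every core
has value $c$.  Suppose for a contradiction that $\Delta_p$ has coefficients
of both signs.  Then so does one of its irreducible factors $\pi$, which is
necessarily homogeneous, multi-affine and of positive degree.  Let $S$ be the
set of $i$ such that $q_i$ occurs in $\pi$.  If a multi-affine polynomial is
divisible by $\pi$, then the quotient involves no variable indexed by $S$.
Hence:
\begin{itemize}
\item[$(*)$] if $q^B$ occurs in a multi-affine multiple of $\pi$, then
$|B \cap S| = \deg \pi$.
\end{itemize}

Take a core $C$ as in the definition of nondegeneracy.  Applying $(*)$ to
$\Delta_p$ gives $|C \cap S| = \deg\pi$, so we may choose $i \in C \cap S$.
If $i$ belonged to every core then $q_i$ would divide $\Delta_p$.  It does not
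occur in $\Delta_p/\pi$, so it would divide $\pi$; but $\pi$ is irreducible
and has at least two terms.  Hence $i$ has nonzero weight and coweight in $C$.
By Lemma~\ref{lemma:deletion}, $q^{C \setminus i}$ occurs in $\Phi_{p-1}$.
Since $|(C \setminus i) \cap S| = \deg\pi - 1$, it follows from $(*)$ that
$\pi$ does not divide $\Phi_{p-1}$.

Lemma~\ref{lemma:zero} now gives a positive rational $q$ with
$\Delta_p(q) = 0 \neq \Phi_{p-1}(q)$, and by homogeneity we may take $q$ to be
integral.  For this $q$, the numerator of~\eqref{eq:expansion} has a simple
zero at $u = 0$, and the denominator also vanishes there.  So
$\dhi(\cat{A}_q) \neq c$, a contradiction.
\end{proof}

\begin{lemma}   \label{lemma:rank}
Let $\cat{A}$ be a skeletal finite category of rank $r$ that has Euler
characteristic.  If some principal $r \times r$ minor of $Z_\cat{A}$ is
nonzero, then the cores are the sets $C$ with $|C| = r$ and $d(C) \neq 0$, and
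each has value $\chi(\cat{A})$.
\end{lemma}

\begin{proof}
Write $Z = Z_\cat{A}$ and $\chi = \chi(\cat{A})$, and choose a weighting $w$
and a coweighting $v$.  The matrix
\[
\begin{pmatrix} Z & \one \\ \one\tr & \chi \end{pmatrix}
=
\begin{pmatrix} I \\ v \end{pmatrix} Z \begin{pmatrix} I & w \end{pmatrix}
\]
has rank $r$.  Its principal minor on $C$ together with the last index is
$\chi\, d(C) - e(C)$.  So $e(C) = \chi\, d(C)$ whenever $|C| \geq r$.  Also
$d(C) = 0$ whenever $|C| > r$, and the result follows.
\end{proof}

\begin{thm}     \label{thm:main}
Let $\cat{A}$ be a finite category of rank $r$ that has Euler characteristic,
and suppose that the principal $r \times r$ minors of $Z_\cat{A}$ are not all
zero.
\begin{enumerate}
\item[(a)] We have $\dhi = \chi$ on almost all of the equivalence class of
$\cat{A}$.
\item[(b)] If no two of these minors have opposite signs, then every finite
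category $\cat{B}$ equivalent to $\cat{A}$ has series Euler characteristic,
and $\dhi(\cat{B}) = \chi(\cat{B})$.
\item[(c)] If $\cat{A}$ is nondegenerate then the converse of~(b) holds.
\end{enumerate}
\end{thm}

\begin{proof}
A principal minor involving two isomorphic objects is zero, and every other
one is a principal minor of a skeleton.  So we may assume that $\cat{A}$ is
skeletal.  Now apply Lemma~\ref{lemma:rank} and Theorem~\ref{thm:cores}, with
$c = \chi(\cat{A})$.
\end{proof}

Theorem~3.2 of~\cite{BL} is the case of~(b) in which the skeleton has exactly
$r$ objects, so that it has only one minor to consider.

\begin{example}
For each integer $b \geq 1$ there is a skeletal category with matrix
\[
\begin{pmatrix} 2&2&2\\ 2&2&2\\ 2&b&5 \end{pmatrix}
\]
(see the start of~\S\ref{sec:negative}).  It has rank $2$, so it is not
equivalent to any category with M\"obius inversion.  The vector $(1/2, 0, 0)$
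serves as weighting and coweighting, and the principal $2 \times 2$ minors are
$0$, $6$ and $10 - 2b$.  In the core $\{1, 3\}$, the object $1$ has weight and
coweight $1/2$, and the object $3$ belongs to every core.  So the category is
nondegenerate, and $\dhi = \chi$ on the whole equivalence class if and only if
$b \leq 5$.  The matrix~\eqref{eq:motivating} is the case $b = 8$.
\end{example}

Proposition~3.3 of~\cite{BL} shows that $\dhi$ is finite if the matrix is
diagonalizable and has a weighting or a coweighting.  When it has both, we can
weaken the first hypothesis and identify the value.

\begin{cor}     \label{cor:index}
If $\cat{A}$ has Euler characteristic and
$\rank Z_\cat{A}^2 = \rank Z_\cat{A}$, then $\dhi(\cat{A}) = \chi(\cat{A})$.
\end{cor}

\begin{proof}
Let $r$ be the rank.  The hypothesis implies that $Z_\cat{A}$ has exactly $r$
nonzero eigenvalues, counted with multiplicity.  Their product is the sum of
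the principal $r \times r$ minors.  That sum is the value of the skeleton's
polynomial $\Delta_r$ at the multiplicities $q$ of $\cat{A}$.  So
$\Delta_r(q) \neq 0$, and Lemma~\ref{lemma:rank} and
Theorem~\ref{thm:cores}(a) apply.
\end{proof}

\begin{cor}
Suppose that $Z_\cat{A}$ and its transpose have the same kernel.  Then
$\cat{A}$ has Euler characteristic if and only if it has series Euler
characteristic, and in that case the two are equal.
\end{cor}

\begin{proof}
Write $Z = Z_\cat{A}$.  Then $\im Z = \im Z\tr$ is the orthogonal complement
of $\ker Z$, so $Z$ is invertible on its image and $\rank Z^2 = \rank Z$.  Let
$x$ be the orthogonal projection of $\one$ onto $\ker Z$.  Then
$g_\cat{A}(u) + x\tr x/u$ has no pole at $0$.  So the finiteness of $\dhi$,
the existence of a weighting, and the existence of a coweighting are each
equivalent to $x = 0$.  Corollary~\ref{cor:index} completes the proof.
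\end{proof}

This covers every finite category with symmetric matrix, such as a dagger
category or an inverse category.  (For these, the conclusion can also be read
off from the spectral theorem.)

The categories with $\dhi = \chi$ are also closed under products.  Indeed,
$\chi$ is multiplicative~\cite[Proposition~2.6]{ECC}, and the corresponding
question for $\dhi$, raised in~\cite[\S4]{BL}, has a positive answer.

\begin{propn}
If $\cat{A}$ and $\cat{A}'$ have series Euler characteristic then so does
their product, and
$\dhi(\cat{A} \times \cat{A}') = \dhi(\cat{A})\, \dhi(\cat{A}')$.
\end{propn}

\begin{proof}
The space on which $Z = Z_\cat{A}$ acts splits uniquely as $U \oplus W$, with
$Z$ invertible on $U$ and nilpotent on $W$.  Let $\Pi$ be the projection onto
$W$, and let $H$ be the Drazin inverse, equal to $Z^{-1}$ on $U$ and to $0$ on
$W$.  Then
\[
g_\cat{A}(u) = -\sum_{k \geq 0} s(Z^k \Pi)\, u^{-k-1} + s(H) + O(u).
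\]
So $\dhi(\cat{A})$ is finite just when $s(Z^k\Pi) = 0$ for all $k \geq 0$, and
it is then $s(H)$.  For the product, $Z$, $\Pi$ and $H$ are replaced by
$Z \otimes Z'$, $\Pi \otimes I + (I - \Pi) \otimes \Pi'$ and $H \otimes H'$.
Now use $s(M \otimes M') = s(M)s(M')$.
\end{proof}

\section{Negative results}
\label{sec:negative}

Theorem~\ref{thm:main} assumes that some principal minor of full rank is
nonzero, and its last part assumes nondegeneracy.  We now show that neither
assumption can be removed.  Without the first, the two invariants can differ
on an entire equivalence class.  Without the second, they can differ on a set
as complicated as the solution set of a Diophantine equation.

We use the following fact from~\cite[Lemma~4.1 and Corollary~4.2]{BL}.  Every
square matrix of positive integers with diagonal entries at least $2$ is the
matrix of an explicit finite category.  In the category constructed there, a
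composite of two non-identity arrows is never an identity, so the category is
skeletal.

\begin{example}
Let
\[
B = \begin{pmatrix} 2&2&2\\ 1&3&3\\ 1&4&4 \end{pmatrix},
\qquad
Z = \begin{pmatrix} B & aJ \\ bJ & B\tr \end{pmatrix},
\]
where $(a, b)$ is $(1, 3)$ or $(3, 1)$.  The cores for $B$ are $\{1, 2\}$ and
$\{1, 3\}$, with determinants $4$ and $6$, and both have value $1/2$.  So
$g_B(0) = g_{B\tr}(0) = 1/2$ for all multiplicities.  By
Lemma~\ref{lemma:gluing}, $g_Z(0) = 0$ for all $q$.

On the other hand, the vector
$v = (\frac12, 0, 0) + (\frac1a - \frac12)(-1, 6, -4)$ satisfies
$vB = \one\tr$ and $s(v) = 1/a$.  Hence $(v, 0)$ is a coweighting for $Z$ and
$(0, v)\tr$ is a weighting.  So on the whole equivalence class, $\chi = 1/a$
and $\dhi = 0$.

Moreover, the formula for $g_Z$ is symmetric in $a$ and $b$.  We therefore
have two categories, of Euler characteristics $1$ and $1/3$, whose series
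coincide for every $q$.  No method of summation can recover $\chi$ in general,
even from the series of all equivalent categories together.
\end{example}

For the Diophantine construction we need some terminology.  A \demph{network}
is a finite set $V$ of vertices with rational edge weights $\mu_{ij}$, entry
weights $v_i$ and exit weights $w_i$ ($i, j \in V$).  Weights that are not
specified are zero.  A \demph{walk of length $k$} is a sequence
$i_1, \ldots, i_k$ of $k$ vertices, and its weight is
$v_{i_1} \mu_{i_1 i_2} \cdots \mu_{i_{k-1} i_k} w_{i_k}$.  Taking a variable
$y_i$ for each vertex, put
\[
h_k(y) = \sum_{i_1, \ldots, i_k}
v_{i_1} \mu_{i_1 i_2} \cdots \mu_{i_{k-1} i_k} w_{i_k}\,
y_{i_1} \cdots y_{i_k}.
\]
We write $h_k(1/q)$ for its value at $y_i = 1/q_i$.  A \demph{path} is a
sequence of distinct vertices, each joined to the next by an edge of weight
$1$.

\begin{lemma}   \label{lemma:network}
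Let $P \in \Z[z_1, \ldots, z_m]$ be nonzero and homogeneous, with $m \geq 1$.
One can effectively construct a network with $V \supseteq \{1, \ldots, m\}$,
and an integer $K \geq 1$, such that:
\begin{enumerate}
\item[(a)] $h_k = 0$ for $k > K$, and $h_1$ is the difference of two distinct
variables;
\item[(b)] $z \in \Zp^m$ is a zero of $P$ if and only if it extends to some
$q \in \Zp^V$ with $h_k(1/q) = 0$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R(y) = (y_1 \cdots y_m)^{1 + \deg P} P(1/y_1, \ldots, 1/y_m)$.  This is a
homogeneous polynomial, of degree $l \geq 1$ say, in which every variable
occurs.  For each term $c\, y_{i_1} \cdots y_{i_l}$ of $R$, take a path of $l$
vertices labelled $i_1, \ldots, i_l$.  Let $T$ be the disjoint union of these
paths.  For each $i \leq m$, choose one vertex labelled $i$ and name it $i$.
List the remaining vertices as $\tau_1, \ldots, \tau_{r-1}$, and let $i(j)$ be
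the label of $\tau_j$.

Define weights $\alpha_j, \beta_j$ on $T$ for $0 \leq j < r$, as follows.  Let
$\alpha_0$ assign to the first vertex of each path the coefficient $c$ of its
term, and let $\beta_0$ assign $1$ to the last vertex of each path.  For
$j \geq 1$, let $\alpha_j$ be $1$ at $\tau_j$ and $-1$ at $i(j)$, and let
$\beta_j$ be $1$ at both.  Put $k_0 = l$, and $k_j = 1$ for $j \geq 1$.  Let
$F_j$ be the polynomial $h_{k_j}$ of the network $T$ with entry weights
$\alpha_j$ and exit weights $\beta_j$.  Then $F_j = y_{\tau_j} - y_{i(j)}$ for
$j \geq 1$, and $F_0$ becomes $R$ on substituting $y_{i(j)}$ for each
$y_{\tau_j}$.

We now place the polynomials $F_j$ in different degrees of a single network.
For $0 \leq j < r$, adjoin a path $I_j$ of $1 + lj$ new vertices and a path
$O_j$ of $1 + lrj$ new vertices.  For each $\tau \in T$, add an edge of weight
$\alpha_j(\tau)$ from the end of $I_j$ to $\tau$, and an edge of weight
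$\beta_j(\tau)$ from $\tau$ to the start of $O_j$.  Give entry weight $1$ to
the start of each $I_j$ and exit weight $1$ to the end of each $O_j$; all
other entry and exit weights are zero.

A walk of nonzero weight runs through some $I_j$, then through $k$ vertices of
$T$ with $1 \leq k \leq l$, then through some $O_{j'}$.  Its length
$2 + k + lj + lrj'$ determines the triple $(k, j, j')$.  Let $L_j \geq 3$ be
the length corresponding to $(k_j, j, j)$.  Then
\begin{equation}        \label{eq:wanted}
h_{L_j} = F_j \cdot \prod_{i \in I_j \cup O_j} y_i.
\end{equation}

It remains to deal with the other lengths.  For each walk of weight
$\omega \neq 0$ whose length is not among the $L_j$, adjoin a separate path of
the same length, with entry weight $-\omega$ at its start and exit weight $1$
at its end.  Call this path the shadow of the walk.  Lastly, adjoin two
isolated vertices with entry weights $1$ and $-1$ and exit weights $1$.  These
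additions do not affect~\eqref{eq:wanted}.  The network has no cycles, so (a)
holds with $K = |V|$.

If $h_k(1/q) = 0$ for all $k$, then $F_j(1/q) = 0$ for all $j$
by~\eqref{eq:wanted}, so $P(q_1, \ldots, q_m) = 0$.  Conversely, let
$P(z) = 0$.  Let $q$ be $z_i$ at each vertex of $T$ labelled $i$, and $1$ on
the paths $I_j$, $O_j$ and the two isolated vertices.  Along each shadow, copy
the values of $q$ from the corresponding walk.  Then each $h_{L_j}(1/q)$ is
zero by~\eqref{eq:wanted}, and the terms of every other $h_k(1/q)$ cancel in
pairs.
\end{proof}

Any square rational matrix $\mu$ defines a network, whose entry weights are
the column-sums of $\mu$ and whose exit weights are the row-sums.  If $\mu$
has an inverse $M$, then expanding
$(M - uY)^{-1} = \mu + u\,\mu Y \mu + u^2 \mu Y \mu Y \mu + \cdots$ gives
\begin{equation}        \label{eq:taylor}
g_M(u) = s(\mu) + \sum_{k \geq 1} h_k(1/q)\, u^k.
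\end{equation}
Networks of this special kind can imitate any network to any finite order.

\begin{lemma}   \label{lemma:padding}
Given a network $(V, \mu, v, w)$ and $L \geq 1$, one can effectively construct
an invertible rational matrix $\tilde\mu$, indexed by a set containing $V$,
such that $s(\tilde\mu) = 1$ and the network defined by $\tilde\mu$ has the
same polynomials $h_1, \ldots, h_L$.
\end{lemma}

\begin{proof}
A \emph{pipe} of strength $\rho \neq 0$ consists of new vertices
$p_0, \ldots, p_L$, with a loop of weight $-\rho$ at each and edges
$p_j \to p_{j+1}$ of weight $\rho$.  It may have an inlet, which is an edge of
weight $\rho$ from a vertex of $V$ to $p_0$.  It may also have an outlet, an
edge of weight $\rho$ from $p_L$ to a vertex of $V$.  The column-sums on a
pipe are zero except possibly at $p_0$, and the row-sums are zero except
possibly at $p_L$.

Choose a rational $\lambda \neq 0$ such that $\mu + \lambda I$ is invertible.
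For each $i \in V$, attach a pipe of strength $\lambda$ with inlet from $i$
and outlet to $i$.  If the row-sum at $i$ is now $w_i - \rho$ with
$\rho \neq 0$, attach a pipe of strength $\rho$ with inlet from $i$ and no
outlet.  Dually, correct the column-sum at $i$ to $v_i$ by a pipe with an
outlet and no inlet.  If the sum of all the edge weights is then $1 + \rho$
with $\rho \neq 0$, add a pipe of strength $\rho$ with neither inlet nor
outlet.  Let $\tilde\mu$ be the resulting matrix, so that $s(\tilde\mu) = 1$.

Walks inside $V$ have their original weights.  A walk of nonzero weight can
start in or enter a pipe only at $p_0$, and can finish in or leave it only at
$p_L$.  So if it meets a pipe, its length exceeds $L$.  Hence
$h_1, \ldots, h_L$ are unchanged.

The diagonal block of $\tilde\mu$ belonging to a pipe is triangular and
invertible, and the $(p_0, p_L)$-entry of its inverse is $-1/\rho$.  Only
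pipes with both an inlet and an outlet contribute to the Schur complement of
these blocks, which is therefore
$\mu - \lambda(-1/\lambda)\lambda I = \mu + \lambda I$.  So $\tilde\mu$ is
invertible.
\end{proof}

\begin{thm}     \label{thm:universal}
Let $P \in \Z[z_1, \ldots, z_m]$ be nonzero and homogeneous, with $m \geq 1$.
One can effectively construct a skeletal finite category $\cat{A}$ with
objects $1, \ldots, n$, where $n \geq m$, such that:
\begin{enumerate}
\item[(a)] $\cat{A}$ has an initial and a terminal object, and
$\chi(\cat{A}) = 1$;
\item[(b)] $Z_\cat{A}$ has rank $n - 1$, exactly two of its principal minors
of order $n - 1$ are nonzero, and these have opposite signs;
\item[(c)] $\dhi(\cat{A}_q) \in \{1, \infty\}$ for all $q \in \Zp^n$;
\item[(d)] $z \in \Zp^m$ is a zero of $P$ if and only if it extends to some
$q \in \Zp^n$ with $\dhi(\cat{A}_q) = \infty$.
\end{enumerate}
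\end{thm}

\begin{proof}
Apply Lemma~\ref{lemma:network}, then Lemma~\ref{lemma:padding} with
$L = K + 1$, and let $M = \tilde\mu^{-1}$.  In what follows, $q$ is an
arbitrary assignment of multiplicities to all the indices that appear, and
`order' means order of vanishing at $u = 0$.  By~\eqref{eq:taylor},
\[
g_M(u) = 1 + h(u) + O(u^{K+2}),
\qquad\text{where}\quad
h(u) = \sum_{k=1}^K h_k(1/q)\, u^k.
\]

Choose positive integers $\lambda, \kappa$ such that the entries of
$Z_1 = \lambda M + \kappa J$ are integers, all at least $2$.  Put
$N = \lambda + \kappa \geq 2$.  By~\eqref{eq:rank-one},
$\det Z_1 = (1 + \kappa/\lambda)\det(\lambda M) \neq 0$.  Writing $g_i$ for
$g_{Z_i}$, Lemma~\ref{lemma:gluing}(a) gives
\[
1/g_1 = N + \varepsilon,
\qquad\text{where}\quad
\varepsilon(u) = \lambda\bigl(1/g_M(u/\lambda) - 1\bigr).
\]
Note that $\varepsilon$ has the same order as $g_M - 1$.

By Lemma~\ref{lemma:gluing}(b), the matrix of a finite totally ordered set
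satisfies $1 - g = \prod_i u/(u - q_i)$.  Let $Z_2$ be $J$ plus the matrix of
a totally ordered set with $K + 2$ elements.  Then $\det Z_2 = 2$ and
$1/g_2 = 2 + O(u^{K+2})$.

There is a skeletal category $\cat{C}$ with matrix
\[
Z_3 = \begin{pmatrix} Z_1 & J \\ 2NJ & Z_2 \end{pmatrix}.
\]
By Lemma~\ref{lemma:gluing}(b),
\[
g_3 = \frac{1/g_1 + 1/g_2 - 1 - 2N}{\theta},
\qquad\text{where}\quad
\theta = \frac{1}{g_1 g_2} - 2N = 2\varepsilon + O(u^{K+2}).
\]
The numerator has value $1 - N \neq 0$ at $u = 0$.  So $g_3$ has a pole at
$0$, whose order $\nu$ is the order of $\theta$.  If $h \neq 0$ then
$1 \leq \nu \leq K$, and if $h = 0$ then $\nu \geq K + 2$.

Form $\cat{A}$ from three layers: a totally ordered set with $K$ elements,
then $\cat{C}$, then a single object.  From each object there is exactly one
arrow to each object in a later layer, and there are none to earlier layers.
Number the objects so that the vertices $1, \ldots, m$ of the network keep
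their names.  Then $\cat{A}$ is skeletal and has an initial and a terminal
object.  Their indicator vectors are a coweighting and a weighting,
proving~(a).  By Lemma~\ref{lemma:gluing}(b) again,
\[
1 - g_{\cat{A}_q}(u) = (1 - g_3(u)) \prod_i \frac{u}{u - q_i},
\]
where $i$ runs over the $K + 1$ objects outside $\cat{C}$.  This has order
$K + 1 - \nu$.  So $\dhi(\cat{A}_q) = 1$ if $h \neq 0$, and
$\dhi(\cat{A}_q) = \infty$ if $h = 0$.  This proves~(c), and (d) follows from
Lemma~\ref{lemma:network}(b).

Finally, with $i$ running over the same objects,
\[
\det(Z_\cat{A} - uY)
= D_{Z_1} D_{Z_2}\, g_1 g_2\, \theta \prod_i (1 - u/q_i)
= -\frac{2\det Z_1}{N}\, h_1(1/q)\, u + O(u^2).
\]
Hence $\det Z_\cat{A} = 0$.  The coefficient of $u$ on the left is
$-\sum_{j} d(\{1, \ldots, n\} \setminus j)/q_j$.  Since $q$ is arbitrary and
$h_1$ is the difference of two distinct variables, (b) follows.
\end{proof}

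Taking $P = z_1$, which has no positive zero, gives a category for which
$\dhi = \chi$ on the whole equivalence class although the sign condition
fails.  So nondegeneracy is needed in Theorems~\ref{thm:cores}(c)
and~\ref{thm:main}(c).  Letting $P$ vary gives much more.

\begin{cor}     \label{cor:hilbert}
\begin{enumerate}
\item[(a)] Each of the following decision problems is many-one reducible to
the other.
\begin{enumerate}
\item[(i)] Given a finite category $\cat{A}$ that has Euler characteristic, is
there a finite category $\cat{B}$ equivalent to $\cat{A}$ with
$\dhi(\cat{B}) \neq \chi(\cat{B})$?
\item[(ii)] Given a polynomial with integer coefficients, in any number of
variables, does it have a rational zero?
\end{enumerate}
\item[(b)] No algorithm decides, given a skeletal finite category $\cat{A}$
that has Euler characteristic and an object $i$, whether
$\dhi(\cat{A}_q) = \chi(\cat{A})$ for all $q$ with $q_i = 1$.
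\end{enumerate}
Both statements remain true if only categories satisfying (a)--(c) of
Theorem~\ref{thm:universal} are allowed as input.
\end{cor}

\begin{proof}
Let $F \in \Z[x_1, \ldots, x_k]$, which we may assume to be nonzero, and put
\[
P(z_0, z_1, z'_1, \ldots, z_k, z'_k)
= z_0^{\deg F}\,
F\Bigl(\frac{z_1 - z'_1}{z_0}, \ldots, \frac{z_k - z'_k}{z_0}\Bigr).
\]
Then $F$ has a rational zero if and only if $P$ has a zero in positive
integers.  So Theorem~\ref{thm:universal} reduces (ii) to~(i).  Also, $F$ has
an integer zero if and only if $P$ has a zero in positive integers with
$z_0 = 1$.  By the theorem of Davis, Putnam, Robinson and
Matiyasevich~\cite{Mat}, no algorithm decides whether an integer polynomial
has an integer zero.  This proves~(b).

To reduce (i) to~(ii), pass to a skeleton and take $c = \chi(\cat{A})$
in~\eqref{eq:expansion}.  Comparing the orders of the numerator and
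denominator, we find that $\dhi(\cat{A}_q) \neq c$ if and only if, for some
$k \leq p$,
\[
\Phi_k(q) \neq 0
\quad\text{and}\quad
\Delta_{k+1}(q) = \cdots = \Delta_p(q) = 0.
\]
By homogeneity, this can be satisfied in positive integers just when it can be
satisfied in positive rationals.  A rational $x$ is nonzero just when $xy = 1$
is solvable in $\Q$.  By the four-square theorem, it is positive just when
$x(y_1^2 + y_2^2 + y_3^2 + y_4^2) = 1$ is solvable in $\Q$.  Expressing
conjunctions by sums of squares and disjunctions by products, we arrive at a
single polynomial equation over $\Q$.
\end{proof}

The preprint~\cite{OAI} asserts that problem~(ii) is undecidable.  Granting
that result, no effectively checkable condition characterizes agreement of
$\dhi$ and $\chi$ on the equivalence class of an arbitrary finite category.
Theorem~\ref{thm:cores} supplies such a condition for every nondegenerate one.

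\end{document}
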